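\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\BB}{\mathscr B}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sparsifying stable graphs of bounded twin-width:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gajarsk\'y, Pilipczuk, and Toru\'nczyk that monadically stable classes of bounded twin-width are transduction equivalent to classes of bounded sparse twin-width. We find a bounded coloring in which any two colors span a bi-cograph of bounded height, and read both transductions off this coloring. The only external result used is that transductions preserve bounded twin-width.
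\end{abstract}

\section{Introduction}

Many dense graphs are simple because they are encoded in sparse ones. Complements of planar graphs and squares of trees are examples. It is natural to ask which graph classes arise in this way, and whether the sparse graph can be recovered from the dense one.

\paragraph{Transductions and stability.}
The encodings in question are first-order \emph{transductions}: one copies a graph a fixed number of times, colors it, and defines a new graph by fixed formulas. A class is \emph{monadically stable} if no transduction produces all ladders from it. The sparsification conjecture~\cite{Oss21} predicts that every such class can be transduced from a nowhere dense class. Early evidence came from classes of bounded linear cliquewidth~\cite{NORS21} and of bounded cliquewidth~\cite{NOPRS21}.

\paragraph{Twin-width.}
Gajarsk\'y, Pilipczuk, and Toru\'nczyk extended these results to the twin-width parameter of Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW22}. Say that a class has \emph{bounded sparse twin-width} if its twin-width is bounded and some biclique $K_{t,t}$ is a subgraph of none of its members.

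\begin{theorem}[\cite{GPT22}]\label{thm:main}
Let $\CC$ be a monadically stable graph class of bounded twin-width. Then there is a graph class $\DD$ of bounded sparse twin-width such that each of $\CC$ and $\DD$ can be transduced from the other.
\end{theorem}

We know of two published proofs. The original one analyzes a contraction sequence while tracking ladders between pairs of parts, the signs of the parts, and the alternations of these signs. It builds the sparse graph with the help of a linear order on the vertices. To obtain an equivalence without the order, it then uses that classes of bounded sparse twin-width have bounded expansion, together with the main theorem of~\cite{GKN20} on transductions of such classes.

The second proof is due to Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP26}. Their result is algorithmic and more general: it covers every monadically stable class all of whose transductions have linear neighborhood complexity. As a proof of Theorem~\ref{thm:main}, it relies on the neighborhood complexity bound for twin-width, on Haussler's packing lemma, and on a lemma about near-twins from~\cite{GM24}. It also has to show that the decomposition it computes is first-order definable, which the authors single out as the hardest part.

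\paragraph{Our results.}
We prove Theorem~\ref{thm:main} without any of these tools. The proof consists of a greedy coloring, an induction on the length of ladders, and the fact that bi-cographs have no induced path on seven vertices. Like both earlier proofs, it uses that transductions preserve bounded twin-width~\cite{BKTW22}. We apply this once, to bound the twin-width of $\DD$, and prove everything else from the definitions.

Several ideas are borrowed. The induction on ladders, the freezing of parts of a contraction sequence, and the star coloring of the quotient come from~\cite{GPT22}; the last two go back to~\cite{BGKTW21} and~\cite{Zhu09}. Alternating between dominated sets and bipartite complementation to shorten ladders is the scheme of~\cite{DGP26}. Drabik et al.~\cite[Appendix~B]{DDG26} construct sparse quotients of graphs of bounded twin-width, and Lemma~\ref{lem:stars} should be regarded as a variant of their construction. Colorings whose pairs of colors span bi-cographs of bounded height were found by Pilipczuk, Ossona de Mendez, and Siebertz~\cite{POS22} for graphs with no long semi-induced path, complement of a path, or ladder. Guessing a coloring to make a decomposition definable is the strategy of~\cite{GKN20}, and our sparse graph is a version of Dreier's parity decompositions~\cite{Dre21}.

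The contribution is the short route from a contraction sequence to the bi-cograph coloring, in Lemmas~\ref{lem:step} and~\ref{lem:main}, and the observation that this coloring alone yields both transductions.

\paragraph{Structure of the paper.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} fixes the definitions. The proof occupies Sections~\ref{sec:lemma} and~\ref{sec:proof}. Section~\ref{sec:chi} deduces linear $\chi$-boundedness, and Section~\ref{sec:discussion} comments on the scope of the method.

\section{Overview of the proof}\label{sec:overview}

We work with a bipartite graph $B$ and induct on its \emph{index}, a variant of the maximum length of a ladder. An induced subgraph has smaller index as soon as some vertex of $B$ is complete to one of its sides and some vertex from the opposite side of $B$ is anti-complete to the other.

Twin-width supplies the complete vertex. If we stop splitting a part of an uncontraction sequence once it fits in the neighborhood of a vertex, the quotient has bounded star chromatic number. Hence every nontrivial connected component spanned by two colors has a side that lies in a neighborhood.

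We cannot choose which side this is, but we do not need to. Pick an arbitrary vertex on each side of $B$ beforehand. Between their non-neighborhoods, an anti-complete vertex is available for either side. Between their neighborhoods the same is true after complementation. In the two mixed cases, the chosen vertices themselves lower the index.

Iterating, we get a bounded coloring in which the graph between any two colors becomes edgeless after boundedly many rounds of complementing every connected component. The sparse graph has one node for each component seen in this process. These components have diameter at most~$5$, so they are first-order definable.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$.

\subsection{Graphs}

Graphs are finite and simple, and $N(v)$ is the open neighborhood of $v$. A set of vertices is \emph{dominated} if it is contained in $N(v)$ for a single vertex $v$. Two sets \emph{touch} if an edge joins a vertex of one to a vertex of the other. Two disjoint sets are \emph{complete} if all edges between them are present, \emph{anti-complete} if none is, and \emph{impure} otherwise. A \emph{component} is a connected component; it is \emph{nontrivial} if it has an edge.

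A bipartite graph $B$ comes with a left side $L$ and a right side $R$, possibly empty. For $X\subseteq L$ and $Y\subseteq R$, the subgraph induced by $X\cup Y$ is denoted $B[X,Y]$. The \emph{complement} $\ol B$ has the same sides and exchanges edges with non-edges between them. Colorings need not be proper. The \emph{blocks} of $B$ under a coloring $\lambda\colon V(B)\to[c]$ are the graphs
\[
B[L\cap\lambda^{-1}(i),\,R\cap\lambda^{-1}(j)],\qquad i,j\in[c].
\]

\paragraph{Index.}
The \emph{ladder} of length $m$ has sides $\{a_1,\ldots,a_m\}$ and $\{b_1,\ldots,b_m\}$, and edges $a_ib_j$ for $i\le j$. The \emph{index} of a bipartite graph $B$ is the largest $m$ for which there are $x_1,\ldots,x_m\in L$ and $y_1,\ldots,y_m\in R$, not necessarily distinct, with
\[
x_iy_j\in E(B)\iff i<j\qquad\text{for all }i\ne j.
\]
This is a reformulation of the quasi-ladder index of~\cite{GPT22}; see also~\cite{POS22}. Sequences of length $2m$ give an induced ladder of length $m$, on $a_i=x_{2i-1}$ and $b_j=y_{2j}$. In particular, the index is finite. It is $0$ exactly when a side is empty, and it does not grow in induced subgraphs. Reversing both sequences shows that $B$ and $\ol B$ have the same index.

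\begin{lemma}\label{lem:drop}
Let $B$ be a bipartite graph with sides $L,R$, and let $X\subseteq L$, $Y\subseteq R$, $x\in L$, $y\in R$. If one of the pairs $(\{x\},Y)$ and $(X,\{y\})$ is complete and the other is anti-complete, then $B[X,Y]$ has smaller index than $B$.
\end{lemma}
\begin{proof}
Take sequences witnessing the index of $B[X,Y]$. If the first pair is the complete one, prepend $x$ and $y$ to them. Otherwise, append $x$ and $y$.
\end{proof}

\paragraph{Bi-cographs.}
Let $\BB_0$ be the class of edgeless bipartite graphs, and let $\BB_{k+1}$ consist of all disjoint unions of complements of members of $\BB_k$. We call the members of $\BB_k$ \emph{bi-cographs of height at most $k$}. For a bipartite graph $B$, let $B^*$ be obtained by replacing every component with its complement. Bi-cographs were introduced by Giakoumakis and Vanherpe~\cite{GV97}, and the following facts are standard.

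\begin{lemma}\label{lem:bicographs}
For every $k\in\N$:
\begin{enumerate}[label=(\roman*),nosep]
\item\label{i:closed} $\BB_k$ is closed under induced subgraphs and disjoint unions, and $B\in\BB_k$ implies $B,\ol B\in\BB_{k+1}$;
\item\label{i:star} if $B\in\BB_{k+1}$, then $B^*\in\BB_k$;
\item\label{i:diam} every component of a graph in $\BB_k$ has diameter at most $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~\ref{i:closed} follows by induction on $k$; here $\BB_0\subseteq\BB_1$ because a one-vertex graph is its own complement. For~\ref{i:star}, the complement of each component of $B$ is an induced subgraph of a member of $\BB_k$, so~\ref{i:closed} applies.

For~\ref{i:diam}, a component of larger diameter contains an induced path $P=v_1v_2\ldots v_7$. Its complement is the path $v_5v_2v_7v_4v_1v_6v_3$. Thus the operation $*$ exchanges $P$ and $\ol P$, and never reaches an edgeless graph. This contradicts \ref{i:closed} and~\ref{i:star}.
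\end{proof}

\subsection{Logic}

A \emph{transduction} $T$ is specified by a number $m$, finitely many unary predicate symbols, and first-order formulas $\delta(x)$ and $\varphi(x,y)$. Given a graph $G$, take $m$ disjoint copies of $G$, add a binary relation linking the copies of each vertex, and interpret the unary predicates arbitrarily. The output is the graph whose vertices are defined by $\delta$ and whose edges are defined by~$\varphi$. We write $T(G)$ for the set of all outputs, up to isomorphism.

A class $\DD$ \emph{can be transduced} from $\CC$ if $\DD\subseteq\bigcup_{G\in\CC}T(G)$ for some $T$. The class $\CC$ is \emph{monadically stable} if the class of all ladders cannot be transduced from it.

\subsection{Twin-width}

An \emph{uncontraction sequence} of a graph is a sequence of partitions of its vertex set that starts with a single part, ends with singletons, and in each step splits one part into two. It has \emph{width} at most $d$ if, in each partition, every part is impure with at most $d$ other parts. The \emph{twin-width} of the graph is the minimum width of such a sequence. The following is the only result that we use without proof.

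\begin{theorem}[\cite{BKTW22}]\label{thm:closure}
Every graph class that can be transduced from a graph class of bounded twin-width has bounded twin-width.
\end{theorem}

The \emph{width} of a bipartite graph $B$ is the minimum width of an uncontraction sequence in which every part other than $V(B)$ lies within one side. The same sequence works for $\ol B$. It can also be restricted to any induced subgraph, by discarding empty parts and repeated partitions. So neither operation increases the width.

\section{Main lemma}\label{sec:lemma}

The combinatorial content of Theorem~\ref{thm:main} is the following statement.

\begin{lemma}\label{lem:main}
For all $d\ge1$ and $k\ge0$ there is a number $c(d,k)$ such that every bipartite graph of width at most $d$ and index at most $k$ has a coloring with $c(d,k)$ colors under which all blocks belong to $\BB_k$.
\end{lemma}

We start with the step that uses the width. It does not involve the index.

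\begin{lemma}\label{lem:stars}
Let $d\ge1$. Every bipartite graph $B$ of width at most $d$ has a coloring with $2d^2+1$ colors such that every nontrivial component of every block has a side that is dominated in $B$.
\end{lemma}
\begin{proof}
Isolated vertices can be colored arbitrarily, so assume that $B$ is nonempty and has none. Then every singleton is dominated, while $V(B)$ is not. Fix a sequence witnessing the width. Among all its parts, call the inclusion-maximal dominated ones \emph{cells}. The cells partition $V(B)$, and each lies within one side. Order them by the time of their first appearance, breaking ties arbitrarily, and denote this order by $\prec$. We claim that for every cell $F$:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $F$ touches at most $d$ cells $F'\prec F$;
\item\label{b} there are at most $d^2$ cells $F'\prec F$ such that some cell $M\succ F$ touches both $F$ and $F'$.
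\end{enumerate}

Let $\PP$ be the last partition before $F$ appears. Every cell $M\succeq F$ is a proper subset of a part $\wh M\in\PP$. By the maximality of $M$, the part $\wh M$ is not dominated, so it is impure with every other part that it touches. Hence $\wh M$ touches at most $d$ parts of $\PP$. (It can touch itself only if it is the sole part.) Next, a cell $F'\prec F$ is either a union of parts of $\PP$ or equal to $\wh F\setminus F$, so each part of $\PP$ intersects at most one such cell. Therefore $\wh M$ touches at most $d$ cells $F'\prec F$. Taking $M=F$ gives~\ref{a}. If $M$ touches $F$, then $\wh M$ is one of the at most $d$ parts touching $\wh F$, which gives~\ref{b}.

Now color the cells greedily along $\prec$. The cell $F$ avoids the color of every $F'\prec F$ such that some cell $M\succ F'$ touches both $F$ and $F'$. The case $M\prec F$ accounts for at most $d^2$ cells $F'$, by applying~\ref{a} twice. The case $M\succ F$ accounts for at most $d^2$ more, by~\ref{b}. So $2d^2+1$ colors suffice, and
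\begin{equation}\label{eq:precedes}
\text{a cell that touches two distinct cells of the same color precedes both.}
\end{equation}

Give each vertex the color of its cell, and let $C$ be a nontrivial component of a block. Under touching, the cells that intersect $C$ form a connected bipartite graph whose sides are monochromatic. A path $F_1F_2F_3F_4$ in this graph would give $F_2\prec F_3$ and $F_3\prec F_2$ by~\eqref{eq:precedes}. So the graph is a star. Its center is a dominated set that contains a whole side of $C$.
\end{proof}

Two applications of this lemma, one of them in the complement, reduce the index.

\begin{lemma}\label{lem:step}
Let $d,k\ge1$ and let $B$ be a bipartite graph of width at most $d$ and index at most $k$. Then $B$ has a coloring with $4d^2+2$ colors such that for every block $A$, either all components of $A$ or all components of $\ol A$ have index less than $k$.
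\end{lemma}
\begin{proof}
We may assume that both sides $L,R$ are nonempty. Pick any $x_0\in L$ and $y_0\in R$, and put
\[
L^+=N(y_0),\qquad L^-=L\setminus L^+,\qquad R^+=N(x_0),\qquad R^-=R\setminus R^+.
\]
Apply Lemma~\ref{lem:stars} to $B[L^-,R^-]$ and to $\ol B[L^+,R^+]$, using disjoint sets of colors. This colors each vertex of $B$ once. A block $A=B[X,Y]$ falls into one of three cases.
\begin{itemize}
\item $X\subseteq L^+$ and $Y\subseteq R^-$, or $X\subseteq L^-$ and $Y\subseteq R^+$. Then $A$ itself has index less than $k$, by Lemma~\ref{lem:drop} applied with $x_0$ and $y_0$.
\item $X\subseteq L^-$ and $Y\subseteq R^-$. One-vertex components of $A$ have index $0$. Let $B[X',Y']$ be a nontrivial component. Either some $y\in R$ is complete to $X'$, or some $x\in L$ is complete to $Y'$. Moreover, $x_0$ is anti-complete to $Y'$ and $y_0$ is anti-complete to $X'$. So Lemma~\ref{lem:drop}, applied with $x_0,y$ or with $x,y_0$, shows that the component has index less than $k$.
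\item $X\subseteq L^+$ and $Y\subseteq R^+$. This is the previous case for the graph $\ol B$, so all components of $\ol A$ have index less than $k$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We induct on $k$. A graph of index $0$ is edgeless, so $c(d,0)=1$ works. For $k\ge1$, let $\lambda$ be the coloring with $q=4d^2+2$ colors given by Lemma~\ref{lem:step}.

For each block $A$ under $\lambda$, choose $A'\in\{A,\ol A\}$ whose components have index less than $k$. They have width at most $d$, so we can color each of them by induction, always with the same $c(d,k-1)$ colors. Call the resulting coloring of $V(A)$ $\mu_A$. Every block of $A'$ under $\mu_A$ is a disjoint union of members of $\BB_{k-1}$, and so lies in $\BB_{k-1}$. By Lemma~\ref{lem:bicographs}\ref{i:closed}, every block of $A$ under $\mu_A$ lies in $\BB_k$.

A vertex $v$ belongs to $q$ blocks $A_1,\ldots,A_q$ under $\lambda$, numbered by the color on the opposite side. Give $v$ the color
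\[
\bigl(\lambda(v),\mu_{A_1}(v),\ldots,\mu_{A_q}(v)\bigr).
\]
Every block under this coloring is an induced subgraph of a block of some $A$ under $\mu_A$, so it lies in $\BB_k$. Thus $c(d,k)=q\cdot c(d,k-1)^q$ works.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The \emph{double} of a graph $G$ is the bipartite graph $\wt G$ with sides $L=\{v_L: v\in V(G)\}$ and $R=\{v_R: v\in V(G)\}$, in which $u_Lv_R$ is an edge exactly when $uv\in E(G)$. We need two more lemmas. The first lets us apply Lemma~\ref{lem:main} to doubles, and the second turns the coloring into a pair of transductions.

\begin{lemma}\label{lem:double}
If $\CC$ is monadically stable and has bounded twin-width, then the doubles of its members have bounded width and bounded index.
\end{lemma}

\begin{lemma}\label{lem:encode}
For all $c,k\in\N$ there are transductions $S$ and $T$ with the following property. If $G$ is a graph and $\wt G$ has a coloring with $c$ colors under which all blocks lie in $\BB_k$, then there is a graph $H$ with no $K_{ck+2,ck+2}$ subgraph such that $H\in S(G)$ and $G\in T(H)$.
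\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:double} and~\ref{lem:main}, there are $c$ and $k$ for which Lemma~\ref{lem:encode} applies to every $G\in\CC$. Let $\DD$ be the class of the resulting graphs $H$. Then $S$ transduces $\DD$ from $\CC$, and $T$ transduces $\CC$ from $\DD$. The class $\DD$ excludes $K_{ck+2,ck+2}$ as a subgraph, and it has bounded twin-width by Theorem~\ref{thm:closure}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Take an uncontraction sequence of $G$ of width $d$. In $\wt G$, first separate $L$ from $R$, and then carry out each split of the sequence twice, first in $L$ and then in $R$. When both sides carry the same partition, copies $P_L$ and $Q_R$ of parts $P$ and $Q$ can be impure only if $P=Q$ or $P,Q$ are impure in $G$. So every part is impure with at most $d+1$ others. One further split raises this bound by at most one. Hence $\wt G$ has width at most $d+2$.

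The graph $\wt G$ is definable in two copies of $G$ marked as $L$ and $R$: a vertex $x\in L$ is joined to $y\in R$ when $x$ is adjacent to a copy of $y$. With one more predicate, a single transduction produces all induced subgraphs of $\wt G$. If the doubles had unbounded index, it would produce all ladders from $\CC$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
For $i,j\in[c]$, let $B^0_{ij}$ be the block of $\wt G$ with left color $i$ and right color~$j$, and put $B^{s+1}_{ij}=(B^s_{ij})^*$. By Lemma~\ref{lem:bicographs}\ref{i:star} we have $B^s_{ij}\in\BB_{k-s}$ for $s\le k$. In particular, $B^k_{ij}$ is edgeless.

To construct $H$, start with the vertex set $L\cup R$ and the edges $v_Lv_R$ for $v\in V(G)$. Then, for all $i,j\in[c]$, all $0\le s<k$, and every nontrivial component $C$ of $B^s_{ij}$, add a new node adjacent to exactly the vertices of $C$. Every edge of $H$ has an end in $L\cup R$, and these vertices have degree at most $ck+1$. So $H$ has no $K_{ck+2,ck+2}$ subgraph.

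\emph{From $H$ to $G$.} Suppose $u_L$ has color $i$ and $v_R$ has color $j$. Their adjacency changes between $B^s_{ij}$ and $B^{s+1}_{ij}$ exactly when they lie in one component of $B^s_{ij}$. Such values $s<k$ correspond bijectively to their common neighbors in $H$. As $B^k_{ij}$ is edgeless,
\[
uv\in E(G)\iff u_L\text{ and }v_R\text{ have an odd number of common neighbors in }H.
\]
This number is at most $k$, so the condition is first-order. The transduction $T$ marks $L$ and $R$, takes $L$ as the vertex set, and applies the condition, finding $v_R$ as the unique neighbor of $v_L$ in~$R$.

\emph{From $G$ to $H$.} The transduction $S$ makes $2+c^2k$ copies of $G$ and marks each with its own predicate. On the first two it defines $\wt G$, as in the previous proof, and marks the coloring. This makes the edges of each $B^0_{ij}$ definable. By Lemma~\ref{lem:bicographs}\ref{i:diam}, two vertices lie in one component of $B^s_{ij}$ exactly when their distance in it is at most $5$. The edges of $B^{s+1}_{ij}$ are the non-adjacent pairs from opposite sides that lie in one component of $B^s_{ij}$. By induction on $s$, both adjacency and lying in one component of $B^s_{ij}$ are therefore defined by formulas independent of $G$.

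The other copies are indexed by the triples $(i,j,s)$. For each nontrivial component $C$ of $B^s_{ij}$, choose one vertex $v$ with $v_L\in V(C)$, and mark $v$ in the copy $(i,j,s)$. This marked vertex serves as the node of $C$: it is joined to all vertices in the component of $v_L$ in $B^s_{ij}$. Finally, $S$ defines the edges $v_Lv_R$ from the relation linking copies, and keeps only $L$, $R$, and the nodes. The output is~$H$.
\end{proof}

\section{Linear $\chi$-boundedness}\label{sec:chi}

The main lemma also recovers a second result of~\cite{GPT22}, though with a worse constant. Here $\chi$ is the chromatic number and $\omega$ is the clique number.

\begin{corollary}[\cite{GPT22}]
For every monadically stable class $\CC$ of bounded twin-width there is a constant $a$ such that $\chi(G)\le a\cdot\omega(G)$ for all $G\in\CC$.
\end{corollary}
\begin{proof}
Color $\wt G$ with $c$ colors by Lemmas~\ref{lem:double} and~\ref{lem:main}, and group the vertices $v$ of $G$ by the colors of $v_L$ and $v_R$. Each of the $c^2$ groups induces a graph whose double lies in $\BB_k$. It suffices to show that $\wt J\in\BB_k$ implies $\chi(J)=\omega(J)$, which we do by induction on $|V(J)|$.

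The equality is clear if $J$ is bipartite. It follows by induction if $J$ is a disjoint union or a join of two smaller graphs. Otherwise $J$ is connected and has an odd cycle, so $\wt J$ is connected. The complement of $\wt J$ is connected too, because it contains all edges $v_Lv_R$ and the non-edges of $J$ form a connected graph on $V(J)$. Then the operation $*$ exchanges $\wt J$ with its complement and never reaches an edgeless graph, contradicting Lemma~\ref{lem:bicographs}\ref{i:star}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The construction of the two transductions uses twin-width only through Lemma~\ref{lem:stars}. Suppose that $\CC$ is monadically stable and that the conclusion of that lemma holds, with a fixed number of colors, for all induced subgraphs of doubles of members of $\CC$ and for their complements. Then the same proof shows that $\CC$ is transduction equivalent to a class excluding a biclique.

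The proof has two costs. Unlike the algorithm of~\cite{DGP26}, it needs an uncontraction sequence in order to construct the sparse graph. Also, the number of colors is
\[
c(d,k)=q^{1+q+\cdots+q^{k-1}},\qquad q=4d^2+2,
\]
which is doubly exponential in $k$. If one only asks that each single color induce a cograph, a singly exponential number suffices~\cite{GPT22}. We do not know whether this is also true in Lemma~\ref{lem:main}.

\end{document}
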